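# Equation of State and Critical Singularities of the Ising Ferromagnet on the Hanoi Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising ferromagnet on the two interpolating families of Hanoi networks, HN3–HN5 and HNNP–HN6, is solved in an external field up to explicit factors. It is proved that the induced magnetization is bounded above and below by a single sum over the zero-field renormalization-group trajectory, for all temperatures, fields, and strengths $y$ of the long-range bonds. The two-coupling flow is then controlled globally. The transition changes its type at exactly two values of $y$, and its singularities are obtained at both and in the three regimes they delimit. At the upper value the correlation length diverges as $\exp(c|\ln\tau|/\tau)$ with the distance $\tau$ from criticality, faster than on either side. In every network that orders, the susceptibility is infinite on a whole temperature interval below $T_c$, even where the transition appears to be of ordinary second order.

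## I. Introduction

Spin models on networks with a hierarchy of long-range bonds can order in ways unknown on regular lattices [1]. The best-known example is the inverted Berezinskii-Kosterlitz-Thouless (BKT) transition [2,3]. The Hanoi networks [4] allow such effects to be studied with an exact renormalization group (RG). Boettcher and Brunson [5] analyzed its zero-field fixed points for two families, in which a parameter $y$ sets the strength of one class of long-range bonds. They found three regimes: with growing $y$, the correlation length diverges as $\tau^{-\nu}$, then as $e^{c/\sqrt\tau}$, and finally as $e^{c/\tau}$.

The same authors later traced these regimes to a cubic normal form and reported magnetization exponents for the planar family at $y=0.1$ and $y=1$ [6]. Thermodynamic densities are also studied in Ref. [7], with which individual exponent formulas below may overlap. Nogawa, Hasegawa and Nemoto proposed a scaling theory [8]. On the simpler Farey graph they found a logarithmic critical isotherm and a high-temperature threshold for the susceptibility [9]. For percolation, a pitchfork bifurcation between two regimes was examined in Ref. [10]. Nogawa [11] then obtained the order parameter at all these bifurcations from a one-variable continuum flow, including the factors $1/2$ that appear below at the regime boundaries. These treatments rest on local expansions, scaling hypotheses, or numerical iteration. Anomalous field response is also known on trees [12] and, rigorously, on diamond lattices [13].

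Here, we prove an equation of state for the Hanoi networks. Let $\mu=e^{-2J/T}$, let $h$ be the field in units of $T$, and let $m_s$ be the spontaneous magnetization. For all $0<\mu<1$, $y\ge0$ and $h\ge0$,

$$
\frac{\mu^4}{384}\,S\le m(\mu,h)-m_s(\mu)\le\frac{96}{\mu^3}\,S,\qquad
S=\sum_{n\ge0}\kappa_n m_n\min\{1,\,2^nm_nh\}. \tag{1}
$$

The $\kappa_n$ are the zero-field couplings of Ref. [5], and the $m_n$ follow from them by an explicit matrix product. No scaling hypothesis enters, and the bounds are uniform across the transition. We also prove that the actual two-coupling flow passes through each of the three regimes once and in order. We locate the boundary between the first two, which the graphical criterion of Ref. [5] misplaces. The functional forms of $m_s$ turn out to be those anticipated in Refs. [6,11]. To our knowledge, Eq. (1), the global classification, the correlation length at the upper boundary, and the interval of infinite susceptibility in the ordered phase are new.

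Section II describes the networks, and Sec. III proves Eq. (1). In Sec. IV we follow the transition as $y$ varies, and Sec. V concludes.

## II. Block Structure of the Hanoi Networks

The block $G_0$ is a path of three sites with two bonds of strength $J$, whose ends are joined by a bond $yJ$. These sites are its left, middle and right *terminals*. To obtain $G_{n+1}$, glue the right terminal of one copy of $G_n$ to the left terminal of another. The shared site is the new middle terminal. The outer ends are the other two terminals, and they are joined by a bond $yJ$.

In the **planar** family, the two old middle terminals are then joined by a bond $J$. In the **non-planar** family, each of them is instead joined by a bond $J$ to the far end of $G_{n+1}$. This gives HN3 and HNNP at $y=0$, and HN5 and HN6 at $y=1$.

Let $M_n$ be the total spin of $G_n$, with the two ends counted with weight $1/2$, so that $M_{n+1}$ is the sum of $M_n$ over the two halves. The field contributes a factor $e^{hM_n}$. Terminals have degree $O(n)$, so $\ln Z_{n+1}=2\ln Z_n+O(n)$. Hence $f=\lim2^{-n-1}\ln Z_n$ exists and is unaffected by fixing the terminals. We write $m(\mu,h)$ for its right derivative in $h$, and set $m_s=m(\mu,0)$ and $\chi=\lim_{h\downarrow0}(m-m_s)/h$.

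We use three standard facts about ferromagnets [14,15]:

- In non-negative fields, expectations of spin products are non-negative and increase with couplings and fields (Griffiths).
- Raising a fixed spin raises the law of the others stochastically (FKG).
- In non-negative fields, the magnetization is concave in $h\ge0$ (GHS).

Let $\oplus=(+,+,+)$ and $m_n(h)=2^{-n-1}\langle M_n\rangle_\oplus$, with all terminals fixed to $+$. By FKG, $m_n(h)$ decreases with $n$. Its limit is non-decreasing and upper semicontinuous in $h$, hence right-continuous, and it integrates to $f$. Therefore

$$m(\mu,h)=\inf_n m_n(h),\qquad m_s=\lim_n m_n,\qquad m_n\equiv m_n(0). \tag{2}$$

In the ordered phase we define the correlation length as the size at which the boundary stops dominating the magnetization:

$$\xi=2^{n_\xi},\qquad n_\xi=\min\{n:\ m_n\le2m_s\}. \tag{3}$$

Below, $\asymp$ means that a ratio is bounded between positive constants. The symbols $c$, $C$ and $q<1$ denote positive constants that may change from line to line.

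## III. RG for the Ising Model

### A. Flow of the Couplings

At $h=0$, tracing out the interior of $G_n$ leaves a coupling $K_n$ between the middle terminal and each end, and a coupling $L_n$ between the ends. Ref. [5] gives the exact recursions for $\kappa_n=e^{-4K_n}$ and $\lambda_n=e^{-4L_n}$, with $\kappa_0=\mu^2$ and $\lambda_0=\mu^{2y}$. Eliminating $\lambda_n$ yields

$$\kappa_{n+1}=F(\kappa_n,\kappa_{n-1}),\qquad F(x,z)=\frac{r^2x\,N(z)^2}{D(x)D(z)},\qquad\kappa_{-1}=1, \tag{4}$$

where $r=\mu^y(1+\mu)$ and

$$
\begin{aligned}
\text{planar:}&\quad N=1+\kappa,& D&=1+2\mu\kappa+\kappa^2,\\
\text{non-planar:}&\quad N=\mu+\kappa,& D&=(1+\mu\kappa)^2.
\end{aligned}
$$

Put $g=rN/D$, so that $F(x,x)=xg(x)^2$. Differentiation shows that $\partial_xF$, $\partial_zF$ and $\partial_\mu F$ are positive inside the unit square. Also $F\le\min\{1,4x\}$.

Thus $\kappa_n$ increases with $\mu$, and a **comparison rule** holds. If two consecutive terms are $\le x$ and $g(x)\le1$, then all later terms are $\le x$. The same holds with all inequalities reversed. One consequence is

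$$\kappa_i\le4\mu^{-2}\kappa_n\qquad(i\ge n\ge0). \tag{5}$$

To see this, take $x=4\kappa_n$. If $x>\mu^2$, the claim is trivial. Otherwise $g(x)\ge1$ would keep the whole orbit $\ge x$, which is false. So $g(x)<1$, and the rule applies to $\kappa_n,\kappa_{n+1}\le x$.

Next, the differences $d_n=\ln(\kappa_{n+1}/\kappa_n)$ obey $d_n=c_1d_{n-1}+c_2d_{n-2}$, where $c_1,c_2\ge0$ are averages of logarithmic derivatives of $F$. In the planar and non-planar family, respectively,

$$\frac{\partial\ln F}{\partial\ln z}=\frac{2(1-\mu)z(1-z)}{(1+z)D(z)}\le\frac12,\qquad
\frac{\partial\ln F}{\partial\ln z}=\frac{2(1-\mu^2)z}{(\mu+z)(1+\mu z)}\le\frac67. \tag{6}$$

The second bound assumes $\mu\ge2/5$. This suffices, because the non-planar networks will turn out to order for all $\mu\le1/2$.

While the $d_n$ alternate in sign, Eq. (6) gives $|d_n|\le\frac67|d_{n-2}|$. Once they stop alternating, the orbit is monotone. Hence $\kappa_n$ converges to a limit $\kappa_\infty$, and $\sum_n|\kappa_{n+1}-\kappa_n|$ is bounded locally uniformly in $\mu$. An orbit that alternates forever converges geometrically.

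Finally, Eq. (4) telescopes:

$$V_n\equiv\kappa_{n+1}D(\kappa_n),\qquad V_{n+1}=V_n\,g(\kappa_n)^2. \tag{7}$$

### B. Spontaneous Magnetization

Let $G_{n+1}$ have terminal state $\sigma=(\sigma_1,\sigma_2,\sigma_3)$. Its halves have states $\sigma_L=(\sigma_1,s,\sigma_2)$ and $\sigma_R=(\sigma_2,s',\sigma_3)$. At $h=0$, the pair $(s,s')$ has weight

$$\exp\{K_n[s(\sigma_1+\sigma_2)+s'(\sigma_2+\sigma_3)]+(J/T)\,U\},$$

with $U=ss'$ (planar) or $U=s\sigma_3+s'\sigma_1$ (non-planar). Given $\sigma_L$ and $\sigma_R$, the halves are independent. The Gibbs measure is therefore a Markov chain on the binary tree of blocks.

Let $w_n(\sigma)=2^{-n-1}\langle M_n\rangle_\sigma$. Then $|w_n(\sigma)|\le m_n$ by FKG, and $w_{n+1}(\sigma)$ is the mean of $[w_n(\sigma_L)+w_n(\sigma_R)]/2$. By spin-flip and reflection symmetry, only the states $(+++)$, $(++-)$ and $(+-+)$ are needed. In this basis, $w_0=(1,\frac12,0)$ and $w_{n+1}=\mathsf T(\kappa_n)w_n$. With $\theta=(1-\mu)/(1+\mu)$, the planar and non-planar matrices are

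$$
\mathsf T=\begin{pmatrix}\frac{1+\mu\kappa}{D}&0&\frac{\kappa(\mu+\kappa)}{D}\\[2pt]\frac1{2(1+\kappa)}&\frac{\theta(1-\kappa)}{2(1+\kappa)}&\frac{\kappa}{2(1+\kappa)}\\[2pt]0&0&0\end{pmatrix},\qquad
\mathsf T=\begin{pmatrix}\frac1{1+\mu\kappa}&0&\frac{\mu\kappa}{1+\mu\kappa}\\[2pt]\frac{\mu}{2(\mu+\kappa)}&\frac\theta2&\frac{\kappa}{2(\mu+\kappa)}\\[2pt]0&\theta&0\end{pmatrix}. \tag{8}
$$

In the planar family $w_n(+-+)=0$, which gives the exact product

$$m_s=\prod_{n\ge0}\frac{1+\mu\kappa_n}{1+2\mu\kappa_n+\kappa_n^2}. \tag{9}$$

In both families $w_n\ge0$ in this basis and $\mathsf T_{11}\ge1/2$, so $X_n\equiv2^nm_n$ is non-decreasing. Moreover,

$$\Delta_n\equiv m_n-m_{n+1}=\mathsf T_{13}\,[m_n-w_n(+-+)],\qquad \mu\kappa_n/4\le\mathsf T_{13}\le\kappa_n.$$

In the non-planar case, $w_n(+-+)\le\theta m_{n-1}\le\theta(1+\mu)m_n=(1-\mu)m_n$. Hence, in both families,

$$\tfrac14\mu^2\kappa_nm_n\le\Delta_n\le\kappa_nm_n,\qquad\ln(m_n/m_s)\asymp\sum_{j\ge n}\kappa_j. \tag{10}$$

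The leading eigenvalue $\Lambda(\kappa)$ of $\mathsf T$ is simple on $[0,1]$. This follows from triangular form in the planar case, and from Perron–Frobenius and inspection at $\kappa=0$ in the other. Its left eigenvector $v(\kappa)\ge0$, normalized by $v_1=1$, is smooth, and $v\cdot w_n\asymp m_n$. Thus

$$v(\kappa_{n+1})\cdot w_{n+1}=\Lambda(\kappa_n)\,v(\kappa_n)\cdot w_n\;e^{O(|\kappa_{n+1}-\kappa_n|)}.$$

Since the orbit has bounded variation, we get, locally uniformly in $\mu$,

$$m_n\asymp\prod_{j<n}\Lambda(\kappa_j),\qquad\Lambda(\kappa)=1-a\kappa+O(\kappa^2). \tag{11}$$

In the planar family, $\Lambda=(1+\mu\kappa)/D$ and $a=\mu$. In the non-planar family, the eigenvectors at $\kappa=0$ are $(1,0,0)$ on the left and $(1,\frac1{2-\theta},\frac\theta{2-\theta})$ on the right. First-order perturbation theory then gives $a=4\mu^2/(1+3\mu)$. In both, $\Lambda<1$ for $\kappa>0$.

### C. Equation of State

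**Upper bound.** By Eq. (2) and GHS, for every $k$,

$$m(\mu,h)\le m_k+h\,2^{-k-1}\,\mathrm{Var}_\oplus(M_k), \tag{12}$$

where the variance is taken at zero field. Reveal the Markov chain level by level. The variance is then a sum over $n<k$ and over the $2^{k-n-1}$ blocks of level $n+1$. Each block contributes the mean conditional variance of $2^{n+1}[w_n(\sigma_L)+w_n(\sigma_R)]$, a quantity of modulus at most $4X_n$.

This conditional variance is always at most $16X_n^2$. If the three terminals agree, then $s$ and $s'$ both follow them, except with probability at most $2\kappa_n$. In that case it is at most $128\kappa_nX_n^2$.

Let $\omega_n$ be the mean number of unequal pairs, among $(\sigma_1,\sigma_2)$ and $(\sigma_2,\sigma_3)$, per block of level $n$. An unequal pair produces exactly one unequal pair in the half that it spans. An equal pair produces two with probability at most $\kappa_n/\mu$, and none otherwise. Hence

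$$\omega_n\le\tfrac12\omega_{n+1}+2\kappa_n/\mu,\qquad\omega_k=0,$$

and Eq. (5) gives $\omega_{n+1}\le16\mu^{-3}\kappa_n$. Therefore

$$2^{-k-1}\mathrm{Var}_\oplus(M_k)\le\sum_{n<k}2^{-n-2}X_n^2\,(128\kappa_n+16\,\omega_{n+1})\le96\mu^{-3}\sum_{n<k}\kappa_nm_nX_n.$$

By Eq. (10), $m_k-m_s\le\sum_{n\ge k}\kappa_nm_n$. Choose for $k$ the first index with $hX_k\ge1$, or let $k\to\infty$ if there is none. Since $X_n$ is non-decreasing, Eq. (12) becomes the upper bound in Eq. (1).

**Lower bound.** Let $\mathbb P$ be the zero-field chain on $G_k$ started from $\oplus$. For any other law $\mathbb Q$, Jensen's inequality gives

$$\ln\langle e^{hM_k}\rangle_\oplus\ge h\,\mathbb E_{\mathbb Q}M_k-H(\mathbb Q|\mathbb P), \tag{13}$$

where $H$ is the relative entropy. We choose $\mathbb Q$ to suppress reversed droplets on every scale. In a block of level $n+1$ in state $\oplus$, it sets $s=s'=+$ with probability $\epsilon_n$. In all other cases it uses the rule of $\mathbb P$.

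Let $\pi_{n+1}$ be the mean fraction of blocks of level $n+1$ in state $\oplus$ under $\mathbb Q$. The rule of $\mathbb P$ is stochastically increasing in $\sigma$, so $\mathbb Q$ dominates $\mathbb P$. Under $\mathbb P$, Griffiths' inequality gives $\langle\prod_i(1+\sigma_i)/2\rangle\ge1/8$. Hence $\pi_{n+1}\ge1/8$.

Passing from level $n+1$ to level $n$ raises the $\mathbb Q$-average of $w$ by $\pi_{n+1}\epsilon_n\Delta_n$, so

$$2^{-k-1}\mathbb E_{\mathbb Q}M_k=m_k+\sum_{n<k}\pi_{n+1}\epsilon_n\Delta_n.$$

Under $\mathbb P$, a block in state $\oplus$ has $s=s'=+$ with probability $1/D(\kappa_n)$. The relative entropy of the modified rule is at most its chi-square divergence, which equals $\epsilon_n^2[D(\kappa_n)-1]\le3\kappa_n\epsilon_n^2$. With the chain rule for $H$ and Eq. (10), the right side of Eq. (13), divided by $2^{k+1}$, is at least

$$hm_k+\sum_{n<k}\pi_{n+1}\kappa_n\epsilon_n\left[\tfrac14\mu^2hm_n-\tfrac34\,2^{-n}\epsilon_n\right].$$

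Take $\epsilon_n=\frac16\mu^2\min\{1,hX_n\}$, which makes the bracket at least $\mu^2hm_n/8$. As $k\to\infty$, we obtain $f(h)-f(0)\ge hm_s+\mu^4hS/384$. Convexity gives $hm(\mu,h)\ge f(h)-f(0)$, which completes the proof of Eq. (1).

## IV. Interpolation in the Long-Range Coupling

### A. Fixed Points and Their Stability

The fixed points are $0$ and the roots of $g=1$. The function $g$ increases with $\mu$, decreases with $y$, and has $g(1)=\mu^y$. Its derivative $g'$ has the sign of $\kappa_M-\kappa$, where

$$\kappa_M=\sqrt{2(1-\mu)}-1\ \ \text{(planar)},\qquad\kappa_M=(1-2\mu^2)/\mu\ \ \text{(non-planar)}.$$

Thus $\kappa_M$ vanishes at $\mu_t=1/2$ and $\mu_t=1/\sqrt2$, respectively. Put $\rho=g(0)^2$, and let $\mu_0(y)$ solve $\rho=1$. The condition $\mu_0=\mu_t$ gives the values $y_c=\log_2(3/2)$ and $y_c=0.5431\ldots$ of Ref. [5]. We define $\mu_c=\sup\{\mu:\kappa_\infty=0\}$ and exclude HN3, which does not order.

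At a fixed point $\kappa^*>0$, the partial derivatives $F_1,F_2\ge0$ satisfy $F_1+F_2=1+2\kappa^*g'(\kappa^*)$. If $g'<0$, the fixed point attracts geometrically. If $g'\ge0$, the positive root of $\alpha^2=F_1\alpha+F_2$ has $\alpha\ge1$.

Suppose now that an orbit converges geometrically to $\kappa^*\in(0,1)$. Consider a second orbit, at $\mu-\tau$ with $\tau\ge0$, that lies below it by $\delta_n\ge0$. Put $\ell_n=\delta_n+(F_2/\alpha)\delta_{n-1}$. For large $n$ and small $\ell_n$, Taylor expansion gives

$$\ell_{n+1}=\alpha\ell_n[1+O(q^n+\ell_n)]+\vartheta_n\tau,\qquad c\le\vartheta_n\le C. \tag{14}$$

### B. Location of the Transition

For $y\ge y_c$, we have $g<1$ on $(0,1]$ at $\mu_0$, while $g(0)>1$ for larger $\mu$. The comparison rule gives $\mu_c=\mu_0$.

For $0<y<y_c$, two roots $\kappa_\pm$ appear at a branch point $\mu_B(y)<\mu_0$, where they coincide with $\kappa_B=\kappa_M(\mu_B)$. The branch points form a curve. It is given by $r=1-\kappa_B^2$ with $0<\mu<\mu_t$ (planar), or by $r=4\mu(1-\mu^2)$ with $\frac12<\mu<\mu_t$ (non-planar). Along it, $y$ increases with $\mu$ from $0$ to $y_c$, and $\kappa_B$ decreases.

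On this curve, put $x_n=\kappa_n/\kappa_B$ and $R_n=\ln[V_n/(\kappa_BD(\kappa_B))]$. Equation (7) becomes

$$x_{n+1}=e^{R_n}/E(x_n),\qquad R_{n+1}=R_n-\Gamma(x_n), \tag{15}$$

with $E(x)=D(\kappa_Bx)/D(\kappa_B)$ and $\Gamma(x)=-2\ln g(\kappa_Bx)\ge0$. In terms of $t=\eta(x-1)$, these functions are:

| Family | $\eta$ | $E$ | $e^{\Gamma/2}$ | $e^{R_0}$ |
|---|---|---|---|---|
| planar | $\frac{\kappa_B}{1+\kappa_B}$ | $1+t+\frac{t^2}{1-\kappa_B}$ | $1+\frac{t^2}{(1-\kappa_B)(1+t)}$ | $\frac{2\mu^2(1-\kappa_B)}{(1+\mu)\kappa_B}$ |
| non-planar | $\frac{1-2\mu^2}{2-2\mu^2}$ | $(1+t)^2$ | $1+\frac{t^2}{1+2t}$ | $\frac{4\mu^4}{\kappa_B}$ |

Both $x_0$ and $R_0$ increase with $\mu$. Both $\Gamma$ and $|\ln E|$ grow as $x$ moves away from $1$, and they decrease with $\mu$ at fixed $x$. The only case that needs a check is the planar $E$ for $x<1$, where

$$\frac{\partial E}{\partial\kappa_B}=-\frac{1-x}{(1+\kappa_B)^2}\left[1-(1-x)\left(\frac{2\kappa_B}{1-\kappa_B^2}+\frac{\kappa_B^2}{(1-\kappa_B)^2}\right)\right].$$

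This is non-positive for $\kappa_B\le1/3$. That range suffices, since it contains all points with $R_0>0$.

Call an orbit *high* if two consecutive $x_n$ exceed $1$, and *low* if two consecutive $x_n$ are below $1$. Both conditions are open. High orbits tend to $1$, and low orbits tend to $0$. By strict monotonicity of $F$, any other non-constant orbit alternates about $1$ and so tends to $1$ geometrically. We call it *marginal*. Since $R_n$ is non-increasing, an orbit is low exactly when some $R_n<0$.

We now show that if the orbit at $\mu$ is marginal, then the orbit at every larger $\tilde\mu$ on the curve is high. Suppose it is not, and mark its quantities with a tilde. Then $x_0<\tilde x_0<1$ and $R_0<\tilde R_0$.

Under the tilde map, the orbit started from $(\tilde x_0,R_0)$ lies strictly below the one from $(\tilde x_0,\tilde R_0)$, so it is not high. The two cannot both be marginal, because Eq. (14) with $\alpha=1$ and $\tau=0$ forbids a geometric decay of $\ell_n>0$. Hence the lower orbit is low, and it reaches $R<0$ within some number $j$ of steps.

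Define $\hat x_0=\tilde x_0$ and $\hat x_{n+1}=e^{R_n}/\tilde E(\hat x_n)$, using the values $R_n>0$ of the marginal orbit. We claim:

1. $\hat x_n$ lies between $x_n$ and $1$.
2. The tilde orbit from $(\hat x_n,R_n)$ reaches $R<0$ within $j-n$ steps.

Both statements hold at $n=0$. Assume them at $n$. By the first, $\tilde\Gamma(\hat x_n)\le\Gamma(x_n)$. So $(\hat x_{n+1},R_{n+1})$ has the same $x$ as the tilde image of $(\hat x_n,R_n)$, and no larger $R$. Lowering $R$ at fixed $x$ lowers all later $x$ and $R$, which gives the second statement at $n+1$.

For the first statement, there are two cases. If $x_n<1$, then $E(x_n)\le\tilde E(\hat x_n)\le1$, so $1<\hat x_{n+1}\le x_{n+1}$. If $x_n>1$, then $\tilde E(\hat x_n)\le E(x_n)$ gives $\hat x_{n+1}\ge x_{n+1}$. Also $\hat x_{n+1}<1$, since $\hat x_n\ge1$ and the orbit is low. This completes the induction. At $n=j$ it yields $R_j<0$, a contradiction.

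Near the lower end of the curve $R_0<0$, and near the upper end $x_0>1$. By connectedness there is therefore **exactly one** marginal value $y_*$. The orbit is low below it and high above it.

Two steps of Eq. (15) bracket this value. In the planar family, $\kappa_B=0.148$ has $e^{R_0}=0.9986$, while $\kappa_B=0.147$ has $(x_1,x_2)=(1.039,1.006)$. In the non-planar family, $\mu=0.593$ has $e^{R_0}=0.989$, while $\mu=0.6$ has $(x_1,x_2)=(1.231,1.001)$. Thus

$$0.293<y_*<0.295\ \ \text{(planar)},\qquad0.067<y_*<0.080\ \ \text{(non-planar)}. \tag{16}$$

The graphical criterion $x_0=1$ of Ref. [5] disregards the second coupling and would give $0.32$ and $0.12$.

For $y_*\le y<y_c$, it follows that $\mu_c=\mu_B$. For $y<y_*$, the orbit at $\mu_B$ tends to $0$. This includes HNNP, where $\mu_B=1/2$ and $g<1$ on $[0,1)$. At $\mu_0$, on the other hand, $g>1$ just above $\kappa=0$, so the orbit tends to $\kappa_+$. Both outcomes are open conditions by the comparison rule. Hence $\mu_B<\mu_c<\mu_0$, and the critical orbit alternates about $\kappa_-$ and converges to it geometrically.

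In all cases, $\kappa_\infty$ is the stable root $\kappa_+$ for $\mu>\mu_c$. For $\mu<\mu_c$, Eq. (7) gives $\kappa_n\asymp\rho^n$ with $\rho<1$, so $m_s>0$ by Eq. (10).

### C. Correlation Length and Magnetization at $T_c$

Let $\tau=\mu_c-\mu\downarrow0$. By Eq. (10), $n_\xi$ satisfies $\sum_{j\ge n_\xi}\kappa_j\asymp1$. For $y\ge y_*$, we define at $\mu_c$ and $\kappa_\infty(\mu_c)$

$$P=2\,\partial_\mu\ln g,\qquad b=-2\,\partial_\kappa\ln g,\qquad Q=-\partial_\kappa^2\ln g.$$

Here $P>0$. For $y>y_c$ we have $b>0$, and otherwise $b=0$ and $Q>0$. We fix a small constant $\delta>0$.

**1. Unstable fixed point, $y<y_*$.** Here $\alpha>1$. In Eq. (14), $\ell_n$ grows geometrically, so the error terms are summable. Thus $\ell_n\asymp\tau\alpha^n$ until $\ell_n$ reaches $\delta$, at

$$n_\times=\ln(1/\tau)/\ln\alpha+O(1).$$

Up to that step, $\sum|\kappa_n-\kappa_-|=O(1)$. A bounded number of steps later, two consecutive terms lie a fixed distance below $\kappa_-$. From then on, Eq. (7) gives geometric decay, uniformly in $\tau$. So $n_\xi=n_\times+O(1)$, and Eq. (11) yields

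$$\xi\asymp\tau^{-\nu},\qquad m_s\asymp\tau^\beta,\qquad\nu=\frac{\ln2}{\ln\alpha},\qquad\beta=\frac{|\ln\Lambda(\kappa_-)|}{\ln\alpha}. \tag{17}$$

**2. Branch point, $y_*\le y<y_c$.** Keep $\kappa_B$ and the normalization of $R_n$ at their critical values. Put $u_n=\kappa_n-\kappa_B$ and $W=\partial_\kappa\ln(\kappa D)$ at $\kappa_B$. After a bounded number of steps the orbit is well within $\delta$ of $\kappa_B$. Let $n_\times$ be the first step with $R_n<-\delta$. Equation (7) gives

$$R_n-R_{n+1}=(P\tau+Qu_n^2)\,[1+O(\tau+|u_n|)].$$

To express $u_n$ through $R_n$, define $\bar\kappa_n$ by $\bar\kappa_nD(\bar\kappa_n)=V_n$, and let $e_n=\ln(\kappa_n/\bar\kappa_n)$. At $\kappa_B$ we have $\kappa D'/D=\kappa N'/N<1$. Since $\kappa_{n+1}/\bar\kappa_n=D(\bar\kappa_n)/D(\kappa_n)$,

$$|e_{n+1}|\le q|e_n|+(R_n-R_{n+1})\le q|e_n|+C(\tau+R_n^2+e_n^2).$$

In one step, $\tau+R_n^2$ changes by only $O(\delta)(\tau+R_n^2+e_n^2)$. Induction therefore gives $|e_n|=O(\tau+R_n^2+q^n)$, and so

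$$u_n=R_n/W+O(\tau+R_n^2+q^n).$$

After $n_1=\lceil C\ln(1/\tau)\rceil$ steps, the transient $q^n$ is below $\tau$. Each further step then satisfies

$$1=\int_{R_{n+1}}^{R_n}\frac{1+O(\tau+|R|)}{P\tau+QR^2/W^2}\,dR. \tag{18}$$

It remains to estimate $R_{n_1}$. For $y>y_*$, the critical orbit is high, so eventually $R_n\ge cu_n>0$. Then $R_n-R_{n+1}\le CR_n^2$, which implies $R_n\ge c/n$. Near $\kappa_B$, the distance between the critical and the perturbed orbit grows per step by at most a factor $1+O(\delta)$, plus $O(\tau)$. For small $\delta$, it is thus $O(\tau^{3/4})$ at $n_1$, and $R_{n_1}\ge c/|\ln\tau|$. For $y=y_*$, Eq. (14) with $\alpha=1$ gives instead $R_{n_1}=O(\tau|\ln\tau|)$.

Summing Eq. (18), we find

$$n_\times=\begin{cases}n_B,&y>y_*,\\ n_B/2,&y=y_*,\end{cases}\qquad n_B=\frac{\pi W}{\sqrt{PQ\tau}}, \tag{19}$$

up to $O(|\ln\tau|)$. The same integral shows $\sum_{n<n_\times}|u_n|=O(|\ln\tau|)$. Beyond $n_\times$ the decay is geometric, as before. Hence $n_\xi=n_\times+O(1)$ and $\ln m_s=n_\times\ln\Lambda(\kappa_B)+O(|\ln\tau|)$.

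**3. Strong-coupling fixed point, $y\ge y_c$.** Since $\kappa_n$ increases with $\mu$, there is an $n_0$ beyond which $\kappa_n\le\delta$ for all small $\tau\ge0$. There, Eq. (4) gives $\kappa_{n+1}/\kappa_n=1+O(\tau+\kappa_n)$, and hence $\kappa_n=V_n[1+O(\tau+V_n)]$. Equation (7) becomes

$$1=\int_{V_{n+1}}^{V_n}\frac{1+O(\tau+V)}{V\,\Phi(V)}\,dV,\qquad\Phi=\begin{cases}P\tau+bV,&y>y_c,\\P\tau+QV^2,&y=y_c.\end{cases} \tag{20}$$

Multiplying by $\kappa_n$ or $\kappa_n^2$ and summing turns the sums in Eqs. (10) and (11) into elementary integrals. In both cases, $\sum_{j\ge n}\kappa_j\asymp\int_0^{V_n}dV/\Phi$, which gives $V_{n_\xi}\asymp\tau$.

For $y>y_c$, we get $\sum_{j<n}\kappa_j=-b^{-1}\ln\Phi(V_n)+O(1)$ and $\sum_j\kappa_j^2=O(1)$. Equation (20) also shows that $n\asymp1/V_n$ while $V_n\ge\tau$, and that $n\ge c/\tau$ afterwards. Thus $n_\xi\asymp1/\tau$ and

$$m_n\asymp(\tau+1/n)^{\beta},\qquad\beta=\frac ab=\begin{cases}\dfrac{\mu_c}{4\mu_c-2}&\text{(planar)},\\[8pt]\dfrac{2\mu_c^3}{(1+3\mu_c)(2\mu_c^2-1)}&\text{(non-planar)}.\end{cases} \tag{21}$$

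For HN5 this gives $\beta=(3+\sqrt5)/4$, the value reported in Ref. [6]. For HN6 it gives $\beta\approx1.887$.

For $y=y_c$, the integrals give $\sum_j\kappa_j=\pi/(2\sqrt{PQ\tau})+O(|\ln\tau|)$ and $\sum_j\kappa_j^2=O(|\ln\tau|)$. Summing Eq. (20) down to $V\asymp\tau$ yields

$$n_\xi=\frac{|\ln\tau|}{2P\tau}+O(1/\tau). \tag{22}$$

The leading term does not depend on the factor $2$ in Eq. (3). The logarithm is invisible in the linear relaxation time $1/|\ln\rho|$, which Ref. [5] uses to define $\xi$ near strong coupling. At $\tau=0$, Eq. (20) gives $1/V_n=\sqrt{2Qn}+O(1)$, and therefore

$$\ln m_n=-a\sqrt{2n/Q}+O(\ln n). \tag{23}$$

The five cases are collected below. Entries containing $\tau^{-1/2}$ or $n_B$ hold up to $O(|\ln\tau|)$.

| Range | $\log_2\xi$ | $\ln m_s$ |
|---|---|---|
| $y<y_*$ | $\nu\log_2(1/\tau)+O(1)$ | $\beta\ln\tau+O(1)$, Eq. (17) |
| $y=y_*$ | $n_B/2$ | $\frac12n_B\ln\Lambda(\kappa_B)$ |
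| $y_*<y<y_c$ | $n_B$ | $n_B\ln\Lambda(\kappa_B)$ |
| $y=y_c$ | $\ln(1/\tau)/(2P\tau)+O(1/\tau)$ | $-\pi a/(2\sqrt{PQ\tau})$ |
| $y>y_c$ | $\asymp1/\tau$ | $\beta\ln\tau+O(1)$, Eq. (21) |

### D. Response to a Weak Field

For $\mu<\mu_c$, we have $\kappa_n\asymp\rho^n$ and $m_n\asymp1$. For $\mu>\mu_c$, and also at $\mu_c$ if $y\le y_*$, the orbit converges geometrically to $\kappa_\infty>0$. Then $m_n\asymp\Lambda^n$ with $\Lambda=\Lambda(\kappa_\infty)$. Summing the geometric series in Eq. (1) gives, for $h\downarrow0$ at fixed $\mu$,

$$m-m_s\asymp\begin{cases}h^\varphi,&\varphi<1,\\h|\ln h|,&\varphi=1,\\h,&\varphi>1,\end{cases}\qquad
\varphi=\begin{cases}\log_2(1/\rho),&\kappa_\infty=0,\\[2pt]\dfrac{\ln(1/\Lambda)}{\ln(2\Lambda)},&\kappa_\infty>0.\end{cases} \tag{24}$$

At the BKT transition, $m_n=\Lambda^{n+o(n)}$, so Eq. (24) holds up to a factor $h^{o(1)}$.

For $y\ge y_c$ and small $\tau\ge0$, let $k$ again be the first index with $hX_k\ge1$. By Eq. (10), the terms of $S$ with $n\ge k$ sum to $\asymp m_k-m_s$. The other terms sum to $O(m_k)$, because $2^nm_n^2$ grows geometrically beyond $n_0$. Hence $m\asymp m_k$, with $k=\log_2(1/h)+O(|\ln m_k|)$. Equations (21) and (23) now give

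$$
\begin{aligned}
m&\asymp\left(\tau+\frac1{|\ln h|}\right)^{\beta}&&(y>y_c,\ \text{uniformly in small }\tau\ge0,\ h>0),\\
\ln m&=-a\sqrt{\tfrac2Q\log_2(1/h)}+O(\ln|\ln h|)&&(y=y_c,\ \tau=0).
\end{aligned} \tag{25}
$$

The first line is a crossover of the kind proposed for the Farey graph in Ref. [9].

By Eq. (24), the susceptibility in the ordered phase is infinite exactly when $\rho\ge1/2$. On the branch curve, $g(0)$ equals $1-\kappa_B^2\ge2\sqrt2-2$ (planar) or $4\mu^2(1-\mu^2)\ge3/4$ (non-planar). Thus $\rho(\mu_c)\ge9/16$ for $y<y_c$, while $\rho(\mu_c)=1$ for $y\ge y_c$. With $\mu_-$ the solution of $\rho=1/2$, we conclude that for **every** network that orders,

$$\mu_-<\mu_c,\qquad\chi<\infty\ \text{ for }\mu<\mu_-,\qquad\chi=\infty\ \text{ for }\mu_-\le\mu<\mu_c. \tag{26}$$

In particular, HNNP has no susceptibility exponent on its low-temperature side, although its transition is governed by an ordinary unstable fixed point. This effect differs from the divergence reported for the ordered phase in Ref. [9]. That one is taken at $h=0$ in finite volume and is of the order of the volume times $m_s^2$.

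Above $\mu_c$, the susceptibility is infinite exactly when $\Lambda(\kappa_+)\ge2^{-1/2}$. By Griffiths' inequality, $\Lambda(\kappa_+)=\lim m_n^{1/n}$ is non-increasing in $\mu$. For $y\ge y_c$, it tends to $1$ as $\mu\downarrow\mu_c$. So $\chi=\infty$ precisely on an interval $[\mu_-,\mu_+]$ with $\mu_c$ in its interior.

For HN5, $\mu_-=(\sqrt{1+2\sqrt2}-1)/2$, and $\mu_+\approx0.745$ solves

$$\sqrt2\,(1+\mu\kappa)=1+2\mu\kappa+\kappa^2=\mu(1+\mu)(1+\kappa).$$

The interval extends from $T\approx2.71J$ to $T\approx6.8J$, around $T_c\approx4.156J$. An upper threshold of this kind was described as absent from the Hanoi networks in Ref. [16].

## V. Conclusion

We have shown that the zero-field RG trajectory determines the magnetization of the Hanoi networks in any field, up to explicit factors. The $n$th term of Eq. (1) describes reversed droplets of size $2^n$. They occur with probability of order $\kappa_n$, carry a moment of order $2^nm_n$, and respond linearly until the field removes them. Their cost grows only logarithmically with their size, which is why the susceptibility diverges well inside the ordered phase.

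Monotonicity of the flow, together with Eq. (7), proves the sequence of three regimes and fixes the singularities at both boundaries. The divergence of the correlation length defined in Eq. (3) does not simply strengthen with $y$, since it is strongest at $y_c$.

Several questions remain. Our bounds do not determine the amplitudes of the power laws, which may contain log-periodic factors. We have treated $\xi$ only on the ordered side, and we have not examined the specific heat. It would also be useful to extend Eq. (1) to Potts models, for which the GHS inequality is unavailable.
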